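\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Grid}{\mathrm{Grid}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cube}{\mathrm{Cube}}
\newcommand{\Sq}{\mathrm{Sq}}
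\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\univ}{^{\mathrm{univ}}}
\newcommand{\conn}{^{\mathrm{conn}}}
\newcommand{\comp}{^{\mathrm{comp}}}
\newcommand{\fold}{^{\mathrm{fold}}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\unit}{\mathbf 1}
\newcommand{\xlax}{\mathbin{\vec\times}}
\newcommand{\pp}{\mathbin{\widehat\boxtimes}}
\DeclareMathOperator*{\colim}{colim}

\title{The Universal Property of the Gray Product via Plain Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $(\infty,\infty)$-categories with the Gray product form the free presentably monoidal category on an interval that admits connections. Only the existence of the connections is required, and they carry no coherence data. Correspondingly, $(\infty,\infty)$-categories are the univalent Segal sheaves admitting connections on plain grids, whose maps are just products of simplicial operators, and the Gray product is induced by Day convolution.

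For finite $n$, we identify $(\infty,n)$-categories with the $n$-uple categories that have companions in each pair of adjacent directions. These results strengthen the lax grids model.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper an \emph{$n$-category} is an $(\infty,n)$-category, for $0\le n\le\infty$, and a \emph{category} is a $1$-category. They are univalent (that is, complete) unless we call them \emph{flagged}.

\medskip\noindent
\textbf{The Gray product.}
The Gray product $\xlax$ is the monoidal structure on $\Cat_\infty$ whose internal homs classify lax and oplax transformations. It goes back to Gray~\cite{Gray} for strict $2$-categories; see~\cite{ABS} for strict $\infty$-categories. Campion~\cite{Campion} characterized it as the only closed monoidal structure extending the strict product on the full subcategory of lax cubes. Gepner--Heine~\cite{GH} determined which presheaves on lax cubes come from $\infty$-categories.

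A description by Segal conditions was given in~\cite{LG}. Let $\Grid\subseteq\Cat_\infty$ be the full subcategory on the \emph{lax grids}
\[
\square[\vec a]\;=\;[a_1]\xlax\cdots\xlax[a_n],
\]
and let $\Grid_n$ consist of those of dimension at most $n$.

\begin{theorem}[{\cite[Theorem A]{LG}}]\label{thm:LG}
Univalent Segal sheaves on lax grids model higher categories: $\Cat_n\simeq\Shv(\Grid_n)\univ$ for $n<\infty$, and $\Cat_\infty\simeq\Shv(\Grid)\univ$ as monoidal categories.
\end{theorem}

All of these descriptions use a \emph{full} subcategory of $\Cat_\infty$. To build an $\infty$-category with Theorem~\ref{thm:LG}, one must make every functor between lax grids act coherently. This includes the connections $[1]\xlax[1]\to[1]$ and everything pasted from them. Likewise, the universal property in~\cite[Theorem C]{Campion} asks for a monoidal structure on the restriction of a functor to all lax cubes. Campion remarks there that a characterization with fewer combinatorial prerequisites would be desirable.

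\begin{question}\label{que:main}
Can $\infty$-categories and their Gray product be presented using only the maps of $\Delta$?
\end{question}

We answer this affirmatively. The remaining structure is determined by a property, which is expressed through companions.

\medskip\noindent
\textbf{Companions.}
In a double category, a horizontal arrow and a vertical arrow are \emph{companions} if they are related by two squares that cancel in both directions (Definition~\ref{def:companions}). The notion is due to Grandis--Par\'e~\cite{GP}, and refines the connections of Brown--Spencer~\cite{BS}. A double category \emph{has companions} if every arrow of either kind has one. By work of Abell\'an~\cite{Abellan} and Loubaton~\cite{Loubaton}, proving conjectures of Gaitsgory--Rozenblyum~\cite{GR}, univalent double categories with companions are the same as $2$-categories.

\subsection{Main result}

Let $\U_n=\Shv(\Delta^n)\univ$ be the category of \emph{$n$-uple categories}, namely $n$-fold simplicial spaces that are univalent Segal spaces in each variable. We write $\U_n\comp$ for the full subcategory of those $X$ for which the $n-1$ double categories
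\[
X_{1,\dots,1,\bullet,\bullet,1,\dots,1}
\]
have companions.

For $n=\infty$ we use the category $\PP$ of \emph{plain grids}. Its objects are the posets $[a_1]\times\dots\times[a_n]$, and its maps are the products of simplicial operators, where factors $[0]$ may be inserted and deleted (Definition~\ref{def:plain}). It contains no connections, symmetries or diagonals. If $X$ is a univalent Segal sheaf on $\PP$, then the horizontal arrows and the vertical arrows of $X_{1,\dots,1,\bullet,\bullet,1,\dots,1}$ form the same space of cubes. We say that $X$ \emph{admits connections} if each such cube is its own companion. These sheaves form a full subcategory $\Shv(\PP)\conn\subseteq\PSh(\PP)$.

\begin{alphThm}[Theorems \ref{thm:finite} and \ref{thm:infinite}]\label{thm:A}
There is an equivalence of monoidal categories
\[
\Cat_\infty\;\simeq\;\Shv(\PP)\conn,
\]
where the left side has the Gray product and the right side has the product induced by Day convolution. For $n<\infty$ there is an equivalence
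\[
\Cat_n\;\simeq\;\U_n\comp .
\]
Both are given by the nerve $C\mapsto\Map(\square[\bullet],C)$.
\end{alphThm}

Thus a univalent sheaf in Theorem~\ref{thm:LG} is determined by its restriction along $\PP\to\Grid$ or $\Delta^n\to\Grid_n$, and Theorem~\ref{thm:A} says exactly which presheaves extend. The connections need not be chosen naturally, nor be compatible with composition or with each other.

The category $\PP$ is free as a monoidal category, and this leads to a universal property. An \emph{interval} in a presentably monoidal category $\V$ is a univalent cocategory object $I^\bullet$ with $I^0=\unit$. It \emph{admits connections} if there exist two maps $I^1\otimes I^1\to I^1$ that have the same faces as $\min,\max\colon[1]\times[1]\to[1]$ and satisfy two cancellation identities (Definition~\ref{def:interval}).

\begin{alphThm}[Theorem \ref{thm:universal} and Corollary \ref{cor:poset}]\label{thm:B}
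Let $\V$ be a presentably monoidal category. Restriction along $\Delta\subseteq\Cat_\infty$ is an equivalence
\[
\Fun^{\otimes,\mathrm L}\big((\Cat_\infty,\xlax),\V\big)\;\simeq\;\{\text{intervals in $\V$ that admit connections}\},
\]
where the left side is the category of colimit-preserving monoidal functors. Moreover, this category is a poset.
\end{alphThm}

The right side makes no reference to lax cubes or to strict $\infty$-categories. As an application, an action of $(\Cat_\infty,\xlax)$ on a presentable category is the same as a functorial cylinder that admits connections (Corollary~\ref{cor:modules}).

Theorem~\ref{thm:LG} also holds for flagged categories. Theorem~\ref{thm:A} does not: without univalence the nerve fails to be full for every $2\le n\le\infty$ (Proposition~\ref{prop:flagged}).

\begin{remark}
The case $n=2$ of Theorem~\ref{thm:A} is the theorem of Abell\'an and Loubaton recalled above, and we use it as an input. Full faithfulness of a cubes functor in all finite dimensions appears in~\cite[Proposition 3.4.22]{Loubaton}. The new part of the finite case is the essential image for $n\ge3$. An extension of the two-dimensional results to all $n$ is announced in~\cite{LG} as forthcoming work; we are not aware that it has appeared. To our knowledge, the case $n=\infty$ and Theorem~\ref{thm:B} are new. We take the existence of the Gray product from~\cite{Campion} and do not reprove it.
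\end{remark}

\subsection{Proof idea}

\noindent
\textbf{Sorting cells.}
An $n$-uple category is built from cells whose types are words in $\{0,1\}^n$. Cells of sorted type $1\cdots10\cdots0$ build $n$-fold Segal spaces. The case $n=2$ provides endofunctors $\psi_1,\dots,\psi_{n-1}$ of $\U_n$ which become the identity after localizing to $\U_n\comp$. We show that $\psi_i$ sorts the letters $i$ and $i+1$ in the type of a cell. Running bubble sort therefore replaces any $n$-uple category by an $n$-fold Segal space with the same localization.

The model for this argument is the folding operation of Al-Agl--Brown--Steiner~\cite{ABS}, adapted to sheaves in~\cite{LG}. There the folds are maps of cubes. Here they are functors on $\U_n$, so they make sense before any connections have been chosen.

\medskip\noindent
\textbf{Passing to infinity.}
The category $\PP$ is the James construction on $\Delta$: it is the colimit of the categories $\Delta^n$ along all insertions of $[0]$. Under the finite case, all insertions become the same inclusion $\Cat_n\subseteq\Cat_{n+1}$. A cofinality argument then exhibits $\Cat_\infty$ as a monoidal localization of $\PSh(\PP)$, and both theorems follow.

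\subsection{Conventions}
\begin{itemize}
\item $\Cat=\Cat_1$, and $\Cat_\infty$ is the limit of the $\Cat_n$ along the core functors. Equivalently, it is the colimit in $\PrL$ of the inclusions $\Cat_n\subseteq\Cat_{n+1}$.
\item Monoidal functors are strong monoidal. A \emph{cobase change} of $f$ is a pushout of $f$ along a map out of its source.
\item A \emph{localization} is a functor in $\PrL$ with a fully faithful right adjoint. The objects in the image of that adjoint are called \emph{local}.
\end{itemize}
We use two standard facts about localizations.
\begin{enumerate}
\item[(L1)] If $F\colon\mathcal C\to\mathcal D$ is a localization, then so is $\mathcal E\otimes F$ for every $\mathcal E\in\PrL$. Indeed, under $\mathcal E\otimes\mathcal C\simeq\Fun^{\mathrm R}(\mathcal E^\op,\mathcal C)$ its right adjoint is postcomposition with that of $F$ \cite[\S4.8.1]{HA}.
\item[(L2)] A colimit of localizations in $\Fun([1],\PrL)$ is a localization, and an object is local if and only if all its components are. Indeed, colimits in $\PrL$ are limits along the right adjoints \cite[\S5.5.3]{HTT}.
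\end{enumerate}

\section{Multisimplicial models for higher categories}

This section fixes notation and states the results that we import. They are Theorems~\ref{thm:nfold}, \ref{thm:gray} and~\ref{thm:squares}.

\subsection{$n$-Uple categories}

We have $\U_n\simeq\Cat^{\otimes n}$, and $\U_0$ is the category of spaces. Write $\boxtimes\colon\U_n\times\U_k\to\U_{n+k}$ for the external product, which preserves colimits in each variable. The object $[\vec a]=[a_1]\boxtimes\dots\boxtimes[a_n]$ corepresents $X\mapsto X_{\vec a}$, and $\pt=[0,\dots,0]$ is terminal. We write $\pp$ for the pushout product associated with $\boxtimes$.

\begin{definition}
Let $c_0\colon\emptyset\to[0]$ and $c_1\colon\partial[1]\to[1]$ be the boundary inclusions in $\Cat$. For $\epsilon\in\{0,1\}^n$, the \emph{cell of type $\epsilon$} is the map
\[
c_\epsilon\;=\;c_{\epsilon_1}\pp\cdots\pp c_{\epsilon_n}
\]
in $\U_n$. Its target is $[\epsilon]$. We call $\epsilon$ \emph{sorted} if $\epsilon_1\ge\dots\ge\epsilon_n$.
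\end{definition}

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item If $f'$ is a cobase change of $f$, then $g\pp f'\pp h$ is a cobase change of $g\pp f\pp h$.
\item Each map $\emptyset\to[\epsilon]$ is a finite composite of cobase changes of cells.
\item The objects $[\epsilon]$ generate $\U_n$ under colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\boxtimes$ preserves pushouts in each variable. For the same reason, $g\pp(f_2f_1)$ is a cobase change of $g\pp f_1$ followed by $g\pp f_2$, and similarly in the other variable. Now $\emptyset\to[\epsilon]$ is the pushout product of the maps $\emptyset\to[\epsilon_i]$, each of which is a finite composite of cobase changes of $c_0$ and $c_1$. This gives (2). Part (3) follows from the Segal condition.
\end{proof}

\subsection{$n$-Fold Segal spaces}

Set $\U_0\fold=\U_0$. For $n\ge1$, let $\U_n\fold\subseteq\U_n$ consist of those $X$ such that $X_{0,\bullet,\dots,\bullet}$ is constant and $X_{a,\bullet,\dots,\bullet}\in\U_{n-1}\fold$ for all $a$. These are the univalent \emph{$n$-fold Segal spaces}. They are closed under limits and include the constant objects.

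The \emph{suspension} of $A\in\U_{n-1}$ is the pushout
\[
\Sigma A\;=\;\big([1]\boxtimes A\big)\sqcup_{\partial[1]\boxtimes A}\big(\partial[1]\boxtimes\pt\big)\ \in\ \U_n .
\]
As a functor to bipointed objects, $\Sigma$ has a right adjoint. It sends $(Y,x,y)$ to the fiber $Y(x,y)$ of $Y_{1,\bullet,\dots,\bullet}\to (Y_{0,\bullet,\dots,\bullet})^{2}$ over $(x,y)$. In particular $\Sigma$ preserves pushouts. If $Y\in\U_n\fold$, then $Y(x,y)\in\U_{n-1}\fold$ by closure under limits.

\begin{theorem}[{\cite{Haugseng-equivalence,Haugseng-spans}; see \cite[\S2.4]{LG}}]\label{thm:nfold}
There is a fully faithful functor $G\colon\Cat_n\to\U_n$ with essential image $\U_n\fold$, and it has a right adjoint $G_*$. It carries the categorical suspension of $C\in\Cat_{n-1}$ to $\Sigma GC$, naturally in $C$.
\end{theorem}

Hence $\U_n\fold$ is closed under colimits in $\U_n$, and $\Sigma$ carries $\U_{n-1}\fold$ into $\U_n\fold$. For $n=2$, the functor $G$ sends a category $C$ to $C\boxtimes[0]$. It sends the boundary inclusion $\partial D_2\to D_2$ of the walking $2$-morphism to $\Sigma c_1$.

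\subsection{The cubes functor}

The Gray product is a presentably monoidal structure on $\Cat_\infty$ with unit $[0]$ \cite[Theorem A]{Campion}. On objects of $\Delta$, its iterates are the strict lax grids $\square[\vec a]$, naturally in $[\vec a]\in\Delta^n$ \cite[Theorem A]{LG}. Since these are $n$-categories, the $n$-fold product defines an adjunction
\[
\Gr_n\colon\U_n\rightleftarrows\Cat_n:\Cube_n,
\]
\[
\Gr_n(C_1\boxtimes\dots\boxtimes C_n)=C_1\xlax\cdots\xlax C_n,\qquad (\Cube_nC)_{\vec a}=\Map(\square[\vec a],C).
\]
We write $\Sq=\Cube_2$.

\begin{theorem}[{\cite[\S3.1 and \S4.1]{LG}}]\label{thm:gray}
\begin{enumerate}
\item The inclusion of the $1$-core into the lax square $[1]\xlax[1]$ is a cobase change of $\partial D_2\to D_2$ in $\Cat_2$.
\item There is a natural isomorphism $G_*\circ\Cube_n\simeq\id$. Equivalently, passing to left adjoints, $\Gr_n\circ G\simeq\id_{\Cat_n}$.
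\end{enumerate}
\end{theorem}

Part (1) is an instance of Campion's pasting theorem~\cite{Campion-pasting}. Part (2) is the isomorphism $\alpha$ of \cite[\S4.1]{LG}, which is one half of Theorem~\ref{thm:LG}.

\subsubsection*{Companions}

\begin{definition}\label{def:companions}
Let $X\in\U_2$. A horizontal arrow $h\colon x\to y$ and a vertical arrow $v\colon x\to y$ are \emph{companions} if there exist squares
\[
\begin{tikzcd}
x\ar[r,equal]\ar[d,equal]\ar[dr,phantom,"\eta"] & x\ar[d,"v"]\\
x\ar[r,"h"'] & y
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
x\ar[r,"h"]\ar[d,"v"']\ar[dr,phantom,"\varepsilon"] & y\ar[d,equal]\\
y\ar[r,equal] & y
\end{tikzcd}
\]
whose vertical composite is the degenerate square on $v$ and whose horizontal composite is the degenerate square on $h$, up to homotopy relative to the boundary. We say that $X$ \emph{has companions} if every horizontal arrow and every vertical arrow belongs to such a pair.
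\end{definition}

Maps of double categories preserve companion pairs.

\begin{example}\label{exm:walking}
The set $\Sq([1])_{a,b}$ consists of the monotone maps $[a]\times[b]\to[1]$. The nonidentity horizontal arrow and the nonidentity vertical arrow of $\Sq([1])$ are companions, with $\eta=\min$ and $\varepsilon=\max$.
\end{example}

\begin{theorem}[{\cite{Abellan}, \cite[Proposition 3.4.23]{Loubaton}; see also \cite{LR}}]\label{thm:squares}
The functor $\Sq\colon\Cat_2\to\U_2$ is fully faithful. Its essential image consists of the double categories that have companions.
\end{theorem}

For $1\le i<n$, set
\[
\Gr^{(i)}=\id\otimes\Gr_2\otimes\id\;\colon\;\U_n\longrightarrow\U_{i-1}\otimes\Cat_2\otimes\U_{n-i-1}.
\]
This is a localization by Theorem~\ref{thm:squares} and (L1).

\begin{lemma}\label{lem:comp}
An $n$-uple category lies in $\U_n\comp$ if and only if it is local for every $\Gr^{(i)}$. Consequently there is a localization $L\colon\U_n\to\U_n\comp$ that factors through each $\Gr^{(i)}$. Moreover, $\Cube_n$ takes values in $\U_n\comp$, so that $\Gr_n$ factors through $L$.
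\end{lemma}

\begin{proof}
By (L1), $X$ is local for $\Gr^{(i)}$ if and only if $X_{\vec a,\bullet,\bullet,\vec b}$ lies in the image of $\Sq$ for all $\vec a$ and $\vec b$, where the bullets are in positions $i$ and $i+1$. This image is closed under limits and retracts. Since $[0]$ is a retract of $[1]$, the Segal condition reduces us to the case where all entries of $\vec a$ and $\vec b$ are $1$. This proves the first claim. The second follows because the local objects for finitely many localizations are the local objects for a single one.

By associativity of the Gray product, $\Gr_n$ inverts every map that $\Gr^{(i)}$ inverts. Hence its right adjoint takes values in objects that are local for $\Gr^{(i)}$.
\end{proof}

\section{Comparing $n$-uple categories and $n$-categories}

Throughout this section $n$ is finite. Our goal is to show that $\Cube_n\colon\Cat_n\to\U_n\comp$ is an equivalence.

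\subsection{Attaching sorted cells}

\begin{definition}
A map $A\to B$ in $\U_n$ is \emph{globular} if $Y\sqcup_AB\in\U_n\fold$ for every $Y\in\U_n\fold$ and every map $A\to Y$.
\end{definition}

Globular maps are closed under composition and cobase change. The next two statements are a variant of the cell structure of globes described in \cite[\S2.4]{LG}.

\begin{lemma}\label{lem:suspension}
Let $f\colon A\to B$ be a map in $\U_{n-1}$. There is a pushout square
\[
\begin{tikzcd}
P\ar[r,"q"]\ar[d,"c_1\pp f"'] & \Sigma A\ar[d,"\Sigma f"]\\
{[1]\boxtimes B}\ar[r] & \Sigma B
\end{tikzcd}
\]
in which $q$ is a cobase change of $\partial[1]\boxtimes B\to\partial[1]\boxtimes\pt$.
\end{lemma}

\begin{proof}
The source of $c_1\pp f$ is $P=([1]\boxtimes A)\sqcup_{\partial[1]\boxtimes A}(\partial[1]\boxtimes B)$, so $c_1\pp f$ is a map under $\partial[1]\boxtimes B$. Pushing out along $\partial[1]\boxtimes B\to\partial[1]\boxtimes\pt$ turns it into $\Sigma f$.
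\end{proof}

\begin{proposition}\label{prop:sorted}
If $\epsilon\in\{0,1\}^n$ is sorted, then $c_\epsilon$ is globular.
\end{proposition}

\begin{proof}
We use induction on the number of entries equal to $1$. If there are none, then $c_\epsilon$ is $\emptyset\to\pt$. This map is globular because $\U_n\fold$ contains $\pt$ and is closed under coproducts.

Otherwise $\epsilon=(1,\epsilon')$ with $\epsilon'$ sorted. Then $c_\epsilon=c_1\pp f$, where $f=c_{\epsilon'}\colon A\to B=[\epsilon']$ is globular by induction. Use the notation of Lemma~\ref{lem:suspension}, and let $P\to Y$ be a map with $Y\in\U_n\fold$.

Since $Y_{0,\bullet,\dots,\bullet}$ is constant, the map
\[
\Map(\partial[1]\boxtimes\pt,Y)=(Y_{0,\dots,0})^2\longrightarrow (Y_{0,\epsilon'})^2=\Map(\partial[1]\boxtimes B,Y)
\]
is an isomorphism. Therefore $P\to Y$ factors through $q$, and
\[
Y\sqcup_P([1]\boxtimes B)\;\simeq\;Y\sqcup_{\Sigma A}\Sigma B .
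\]
Let $x,y$ be the images in $Y$ of the two base points of $\Sigma A$, and put $Z=Y(x,y)\in\U_{n-1}\fold$. By adjunction, $\Sigma A\to Y$ factors as $\Sigma A\to\Sigma Z\to Y$ for some map $A\to Z$. As $\Sigma$ preserves pushouts,
\[
Y\sqcup_{\Sigma A}\Sigma B\;\simeq\;Y\sqcup_{\Sigma Z}\Sigma(Z\sqcup_AB).
\]
Now $Z\sqcup_AB\in\U_{n-1}\fold$ because $f$ is globular. So the right side is a pushout of objects of $\U_n\fold$, and it lies in $\U_n\fold$.
\end{proof}

\subsection{The fold functors}

\begin{definition}
The \emph{basic fold functor} is $\psi=G\circ\Gr_2\colon\U_2\to\U_2$. For $1\le i<n$, let
\[
\psi_i=\id\otimes\psi\otimes\id\;\colon\;\U_n\longrightarrow\U_n
\]
act in directions $i$ and $i+1$. The \emph{fold functor} is
\[
\Psi=(\psi_{n-1}\cdots\psi_2\psi_1)^{n-1},
\]
with $\Psi=\id$ for $n\le1$.
\end{definition}

All these functors preserve colimits, since $G$ and $\Gr_2$ are left adjoints.

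\begin{lemma}\label{lem:invisible}
There are natural isomorphisms $L\Psi\simeq L$ and $\Gr_n\Psi\simeq\Gr_n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:gray}(2) we have $\Gr_2\psi=\Gr_2G\,\Gr_2\simeq\Gr_2$. Hence $\Gr^{(i)}\psi_i\simeq\Gr^{(i)}$. Both $L$ and $\Gr_n$ factor through every $\Gr^{(i)}$ by Lemma~\ref{lem:comp}.
\end{proof}

Let $s_i\colon\{0,1\}^n\to\{0,1\}^n$ replace the pair $(\epsilon_i,\epsilon_{i+1})$ by $(\max(\epsilon_i,\epsilon_{i+1}),\min(\epsilon_i,\epsilon_{i+1}))$.

\begin{lemma}\label{lem:sorting}
The map $\psi_i(c_\epsilon)$ is a cobase change of $c_{s_i\epsilon}$.
\end{lemma}

\begin{proof}
Write $\epsilon=(\epsilon',\epsilon_i,\epsilon_{i+1},\epsilon'')$. Since $\psi_i$ preserves pushouts,
\[
\psi_i(c_\epsilon)\;\simeq\;c_{\epsilon'}\pp\psi(c_{\epsilon_i\epsilon_{i+1}})\pp c_{\epsilon''}.
\]
By Lemma~\ref{lem:cells}(1), it suffices to treat $n=2$.

As $[0]$ is the unit of the Gray product, $\Gr_2$ sends $c_{00}$ to $c_0$, and sends both $c_{10}$ and $c_{01}$ to $c_1$. The functor $G$ sends $c_0$ to $c_{00}$ and $c_1$ to $c_{10}$. This settles three of the four cases.

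The source of $\Gr_2(c_{11})$ is the free category on the four edges of the square, which is the $1$-core of $[1]\xlax[1]$. By Theorem~\ref{thm:gray}(1), $\Gr_2(c_{11})$ is a cobase change of $\partial D_2\to D_2$. Hence $\psi(c_{11})$ is a cobase change of $\Sigma c_1$. By Lemma~\ref{lem:suspension}, $\Sigma c_1$ is a cobase change of $c_1\pp c_1=c_{11}$.
\end{proof}

\begin{proposition}\label{prop:fold}
There is a natural isomorphism $\Psi\simeq G\circ\Gr_n$.
\end{proposition}

\begin{proof}
The operation $s_{n-1}\cdots s_1$ is one pass of bubble sort, so $n-1$ passes sort every word. Each $\psi_i$ preserves cobase changes. By Lemma~\ref{lem:sorting}, $\Psi$ therefore sends every cell to a cobase change of a cell of sorted type. Such a map is globular by Proposition~\ref{prop:sorted}.

By Lemma~\ref{lem:cells}(2), the map $\emptyset\to\Psi[\epsilon]$ is then globular for every $\epsilon$. Taking $Y=\emptyset$ gives $\Psi[\epsilon]\in\U_n\fold$. Since $\U_n\fold$ is closed under colimits, Lemma~\ref{lem:cells}(3) shows that $\Psi$ takes values in $\U_n\fold$.

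We may thus write $\Psi\simeq GH$ for a functor $H\colon\U_n\to\Cat_n$. By Theorem~\ref{thm:gray}(2) and Lemma~\ref{lem:invisible},
\[
H\;\simeq\;\Gr_nGH\;\simeq\;\Gr_n\Psi\;\simeq\;\Gr_n. \qedhere
\]
\end{proof}

\subsection{The finite case}

\begin{theorem}\label{thm:finite}
The functor $\Gr_n$ is a localization, and its right adjoint is an equivalence
\[
\Cube_n\colon\Cat_n\xrightarrow{\ \sim\ }\U_n\comp .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:comp} we have $\Gr_n\simeq FL$, where $F\colon\U_n\comp\to\Cat_n$ is the restriction of $\Gr_n$ and is left adjoint to $\Cube_n$. We claim that $LG$ is inverse to $F$. On one side, Theorem~\ref{thm:gray}(2) gives
\[
F\circ LG\;\simeq\;\Gr_nG\;\simeq\;\id.
\]
On the other side, Proposition~\ref{prop:fold} and Lemma~\ref{lem:invisible} give
\[
LG\circ FL\;\simeq\;LG\,\Gr_n\;\simeq\;L\Psi\;\simeq\;L.
\]
Restricting to $\U_n\comp$, where $L$ is the identity, we get $LG\circ F\simeq\id$. So $F$ is an equivalence, and so is its right adjoint.
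\end{proof}

\begin{corollary}
For $n,k<\infty$, the Gray product $\Cat_n\otimes\Cat_k\to\Cat_{n+k}$ is a localization. Under Theorem~\ref{thm:finite} it is the functor $(X,Y)\mapsto L(X\boxtimes Y)$.
\end{corollary}

\begin{proof}
Its composite with the localization $\Gr_n\otimes\Gr_k$ is the localization $\Gr_{n+k}$.
\end{proof}

\section{Plain grids}

We now assemble the finite cases into a monoidal statement, and deduce the universal property.

\subsection{The free monoidal category on $\Delta$}

\begin{definition}\label{def:plain}
The objects of the $(1,1)$-category $\PP$ are the words $\vec a=(a_1,\dots,a_n)$ with $n\ge0$ and all $a_i\ge1$. A morphism $\vec a\to\vec b$ is a map of sets
\[
\varphi=(\varphi_j)\colon\prod_i[a_i]\longrightarrow\prod_j[b_j]
\]
with the following two properties.
\begin{enumerate}
\item Each nonconstant coordinate has the form $\varphi_j(x)=f_j(x_{i(j)})$, with $f_j\colon[a_{i(j)}]\to[b_j]$ monotone.
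\item The function $j\mapsto i(j)$ is strictly increasing on the nonconstant coordinates.
\end{enumerate}
Concatenation makes $\PP$ a strict monoidal category, whose unit is the empty word.
\end{definition}

Taking products and deleting the factors $[0]$ gives functors $\rho_n\colon\Delta^n\to\PP$. The functor $\rho_1$ sends $[0]$ to the unit, and $\rho_n$ is its $n$-fold product.

Let $\Inj$ be the category of the linear orders $\{1,\dots,n\}$, for $n\ge0$, with order-preserving injections. Inserting $[0]$ at the positions missed by an injection makes $n\mapsto\Delta^n$ a functor on $\Inj$. The $\rho_n$ form a cocone under it.

For a monoidal category $\V$ and a pointed category $K$, write $\Fun_*(K,\V)$ for the fiber over $\unit$ of evaluation at the base point. We point $\Delta$ by $[0]$.

\begin{proposition}\label{prop:free}
The functor $\colim_{n\in\Inj}\Delta^n\to\PP$ is an equivalence, where the colimit is taken in $\Cat$. Consequently, for every monoidal category $\V$, restriction along $\rho_1$ is an equivalence
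\[
\Fun^\otimes(\PP,\V)\;\simeq\;\Fun_*(\Delta,\V).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Reedy structures.}
The image of a morphism $\varphi$ of $\PP$ is the product of the images of its coordinates, because distinct coordinates depend on distinct variables. An injective morphism uses every variable and has all $f_j$ injective. Hence the injective morphisms into $\vec b$ correspond, via their images, to tuples of nonempty subsets of the $[b_j]$. A surjective morphism has no constant coordinate and has all $f_j$ surjective. Hence the surjective morphisms out of $\vec a$ correspond to tuples of surjections out of the $[a_i]$ in $\Delta$, where an unused variable corresponds to $[a_i]\to[0]$.

It follows that every morphism factors uniquely as a surjection followed by an injection. So $\PP$ is a Reedy category with degree function $\sum a_i$. Give $\Delta^n$ the product Reedy structure, with the same degree function.

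For an object $x$ of a Reedy category $R$, let $A_x$ be the latching category, consisting of the nonidentity injections into $x$. Let $B_x$ be the matching category, consisting of the nonidentity surjections out of $x$. In our examples these are posets, and we have just described them. The functors $\rho_n$ and the insertion functors preserve degrees, injections and surjections, and they induce isomorphisms on all $A_x$ and $B_x$.

\emph{Step 2: induction on the degree.}
Write $R_{\le d}$ and $R_{<d}$ for the full subcategories of $R$ cut out by the degree. Consider the square
\[
\begin{tikzcd}
\displaystyle\coprod_{\deg x=d}A_x\star B_x\ar[r]\ar[d] & R_{<d}\ar[d]\\
\displaystyle\coprod_{\deg x=d}A_x\star\{x\}\star B_x\ar[r] & R_{\le d}.
\end{tikzcd}
\]
Extending a presheaf from $R_{<d}$ to $R_{\le d}$ amounts to factoring its latching-to-matching map at each $x$ of degree $d$ \cite[A.2.9.14--A.2.9.16]{HTT}. In other words, $\PSh(-)$ carries this square to a pullback. By Step 1, the square is strictly natural in the functors $\rho_n$ and the insertion functors.

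We claim that the left column for $\PP$ is the colimit over $\Inj$ of the left columns for the $\Delta^n$. Let $K_x$ denote either $A_x\star B_x$ or $A_x\star\{x\}\star B_x$. Then
\[
\colim_{n\in\Inj}\ \coprod_{x\in\Delta^n,\ \deg x=d}K_x\;\simeq\;\colim_{x\in E_d}K_x .
\]
Here $E_d$ is the category of words of nonnegative integers with sum $d$, whose morphisms are insertions of zeros. Each component of $E_d$ contains exactly one word $w$ without zeros, and $w$ is initial in it. The diagram $x\mapsto K_x$ consists of isomorphisms. Its colimit is therefore $\coprod_wK_w$, which proves the claim.

By induction on $d$, starting from the empty categories in degree $-1$, we obtain
\[
\PSh(\PP_{\le d})\;\simeq\;\lim_{n\in\Inj^\op}\PSh\big((\Delta^n)_{\le d}\big).
\]
Taking the limit over $d$, we see that $\colim_{\Inj}\Delta^n\to\PP$ induces an equivalence on presheaves. It is thus fully faithful, and it is clearly essentially surjective.

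\emph{Step 3: freeness.}
The free monoidal category on a pointed category $K$ has underlying category $\colim_{n\in\Inj}K^n$. This is the James construction, obtained as the operadic left Kan extension along $\mathbb E_0\to\mathbb E_1$ \cite[\S3.1.3]{HA}. For $K=\Delta$, the monoidal functor to $\PP$ induced by $\rho_1$ is the functor of Step 2, so it is an equivalence. This proves the last assertion on underlying spaces. Applying it to $\V^{[k]}$ for all $k$ proves it for categories.
\end{proof}

\subsection{The main theorem}

For $X\in\PSh(\PP)$ and $[\vec a]\in\Delta^n$, write $X_{\vec a}=(\rho_n^*X)_{\vec a}$. Let $1^p$ denote the word $(1,\dots,1)$ of length $p$.

\begin{definition}
A presheaf $X\in\PSh(\PP)$ is a \emph{univalent Segal sheaf} if $\rho_n^*X\in\U_n$ for all $n$. In that case, for $p,q\ge0$, a cube $x\in X_{1^{p+1+q}}$ is both a horizontal and a vertical arrow of the double category $X_{1^p,\bullet,\bullet,1^q}$. We say that $X$ \emph{admits connections} if these two arrows are companions for all $p$, $q$ and $x$.
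\end{definition}

By Proposition~\ref{prop:free}, the inclusion $\Delta\subseteq\Cat_\infty$ extends to a monoidal functor $\square\colon\PP\to\Cat_\infty$. Equip $\PSh(\PP)$ with Day convolution. By its universal property \cite[\S4.8.1]{HA}, we get an adjunction
\[
\square_!\colon\PSh(\PP)\rightleftarrows\Cat_\infty:N,\qquad (NC)_{\vec a}=\Map(\square[\vec a],C),
\]
in which $\square_!$ is monoidal.

\begin{theorem}\label{thm:infinite}
The nerve $N$ is fully faithful. For $X\in\PSh(\PP)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ lies in the essential image of $N$;
\item[(b)] $X$ is a univalent Segal sheaf that admits connections;
\item[(c)] $\rho_n^*X\in\U_n\comp$ for all $n$.
\end{enumerate}
Thus $\Shv(\PP)\conn$ is a localization of $\PSh(\PP)$ compatible with Day convolution, and $N$ is a monoidal equivalence $\Cat_\infty\simeq\Shv(\PP)\conn$.
\end{theorem}

\begin{proof}
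By Proposition~\ref{prop:free}, $\PSh(\PP)\simeq\colim_{\Inj}\PSh(\Delta^n)$ in $\PrL$. The restriction of $\square_!$ to the $n$-th term is the composite
\[
\PSh(\Delta^n)\longrightarrow\U_n\xrightarrow{\ \Gr_n\ }\Cat_n\;\subseteq\;\Cat_\infty .
\]
Let $\lambda_n\colon\PSh(\Delta^n)\to\Cat_n$ be the composite of the first two functors. By Theorem~\ref{thm:finite}, it is a localization whose local objects form $\U_n\comp$.

Since the $\Cat_n$ are full subcategories of $\Cat_\infty$, the $\lambda_n$ assemble uniquely into a map of $\Inj$-diagrams over $\Cat_\infty$. Its target is the diagram
\[
\Inj\xrightarrow{\ \kappa\ }(\mathbb N,\le)\xrightarrow{\ n\mapsto\Cat_n\ }\PrL,
\]
where $\kappa$ is cardinality.

The functor $\kappa$ is cofinal. By \cite[Theorem 4.1.3.1]{HTT}, we must check that for each $k$ the full subcategory of $\Inj$ on orders with at least $k$ elements is weakly contractible. Fix an order $T$ with $k$ elements. The inclusions $S\to S\star T\leftarrow T$ into the ordinal sum are natural in $S$. They connect the identity functor of this subcategory to a constant functor, as required.

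Hence $\colim_{\Inj}\Cat_n\simeq\Cat_\infty$, and $\square_!$ is the colimit of the localizations $\lambda_n$. By (L2), $\square_!$ is a localization whose local objects are those satisfying (c). So $N$ is fully faithful, and (a) is equivalent to (c).

Clearly (b) implies (c). To see that (a) implies (b), let $X=NC$, which is a univalent Segal sheaf by (c). Let $x\colon\square[1^p]\xlax[1]\xlax\square[1^q]\to C$ be a cube. The assignment $u\mapsto x\circ(\id\xlax u\xlax\id)$ is a map of double categories
\[
\Sq([1])\longrightarrow X_{1^p,\bullet,\bullet,1^q}.
\]
It sends both arrows of Example~\ref{exm:walking} to $x$, so $x$ is its own companion.

Finally, $\square_!$ is monoidal, so the class $W$ of maps that it inverts is closed under Day convolution on either side. Therefore $\PSh(\PP)[W^{-1}]\simeq\Shv(\PP)\conn$ inherits a monoidal structure, and $\square_!$ descends to a monoidal functor on it \cite[\S4.1.7]{HA}. This functor is an equivalence with inverse $N$.
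\end{proof}

\begin{remark}
It follows that an algebra in $(\Cat_\infty,\xlax)$ is the same as a lax monoidal presheaf on $\PP$ whose underlying presheaf satisfies (b). So its multiplication only has to be made coherent with the simplicial operators.
\end{remark}

\subsection{The universal property}

Let $\V$ be a presentably monoidal category.

\begin{definition}\label{def:interval}
An \emph{interval} in $\V$ is an object $I^\bullet\in\Fun_*(\Delta,\V)$ such that $\Map(I^\bullet,v)$ is a univalent Segal space for every $v\in\V$. Then $\Map(I^\bullet\otimes I^\bullet,I^1)$ is a double category. The unit isomorphisms
\[
I^1\otimes I^0\simeq I^1,\qquad I^0\otimes I^1\simeq I^1
\]
are a horizontal and a vertical arrow in it. We say that $I$ \emph{admits connections} if these two arrows are companions. We regard such intervals as a full subcategory of $\Fun_*(\Delta,\V)$.
\end{definition}

The squares $\eta$ and $\varepsilon$ of Definition~\ref{def:companions} are here two maps $I^1\otimes I^1\to I^1$. The definition asks only that they exist.

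\begin{theorem}\label{thm:universal}
Restriction along $\Delta\subseteq\Cat_\infty$ is a fully faithful functor
\[
\Fun^{\otimes,\mathrm L}(\Cat_\infty,\V)\longrightarrow\Fun_*(\Delta,\V).
\]
Its essential image consists of the intervals that admit connections.
\end{theorem}

\begin{proof}
The universal property of Day convolution and Proposition~\ref{prop:free} give
\[
\Fun^{\otimes,\mathrm L}(\PSh(\PP),\V)\;\simeq\;\Fun^\otimes(\PP,\V)\;\simeq\;\Fun_*(\Delta,\V).
\]
By Theorem~\ref{thm:infinite} and the universal property of monoidal localizations \cite[\S4.1.7]{HA}, precomposition with $\square_!$ embeds $\Fun^{\otimes,\mathrm L}(\Cat_\infty,\V)$ in this category. The image consists of the functors that invert $W$. Equivalently, it consists of those whose right adjoint takes values in $\Shv(\PP)\conn$.

For the functor corresponding to $I$, the right adjoint $R$ is given by
\[
(Rv)_{\vec a}\;=\;\Map(I^{a_1}\otimes\dots\otimes I^{a_n},v).
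\]
Suppose that $R$ takes values in $\Shv(\PP)\conn$. Then $\rho_1^*Rv=\Map(I^\bullet,v)$ is a univalent Segal space for all $v$, so $I$ is an interval. Taking $v=I^1$, $p=q=0$ and $x=\id$ shows that $I$ admits connections.

Conversely, suppose that $I$ is an interval that admits connections. For any $A,B,v\in\V$, the functor $\Map(A\otimes-\otimes B,v)$ is representable, since $\V$ is presentably monoidal. Hence $Rv$ is a univalent Segal space in each variable. For the same reason, for any $p$ and $q$ there is an object $v'$ with
\[
(Rv)_{1^p,\bullet,\bullet,1^q}\;\simeq\;\Map(I^\bullet\otimes I^\bullet,v').
\]
A cube $x\in(Rv)_{1^{p+1+q}}$ corresponds to a map $I^1\to v'$. Postcomposition with this map is a map of double categories from $\Map(I^\bullet\otimes I^\bullet,I^1)$ to $\Map(I^\bullet\otimes I^\bullet,v')$. It carries both arrows of Definition~\ref{def:interval} to $x$. Thus $Rv$ admits connections.
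\end{proof}

\begin{corollary}\label{cor:poset}
Every mapping space in $\Fun^{\otimes,\mathrm L}(\Cat_\infty,\V)$ is empty or contractible.
\end{corollary}

\begin{proof}
Let $F$ and $F'$ be two objects, with intervals $I$ and $J$. By Theorem~\ref{thm:universal}, their mapping space is the space $M=\Map_*(I,J)$ of maps in $\Fun_*(\Delta,\V)$.

The restrictions of $F$ and $F'$ along $\square\colon\Delta^2\to\Cat_2$ are $I^\bullet\otimes I^\bullet$ and $J^\bullet\otimes J^\bullet$. Since $\PSh(\Delta^2)\to\Cat_2$ is a localization, restriction along $\square$ is fully faithful on colimit-preserving functors. We obtain a map
\[
m\colon M\times M\xrightarrow{\ \otimes\ }\Map_*(I^\bullet\otimes I^\bullet,J^\bullet\otimes J^\bullet)\;\simeq\;\Map_*(F|_{\Cat_2},F'|_{\Cat_2})\longrightarrow M,
\]
where the last arrow is restriction along $\Delta\subseteq\Cat_2$.

This inclusion is isomorphic to $[a]\mapsto[a]\xlax[0]$. As $F$ and $F'$ respect the unit constraints, $m$ is homotopic to the first projection. The inclusion is also isomorphic to $[a]\mapsto[0]\xlax[a]$, so $m$ is homotopic to the second projection. If $M$ has a point, fixing the first variable shows that $\id_M$ is homotopic to a constant map.
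\end{proof}

\begin{corollary}\label{cor:modules}
Let $\mathcal M$ be a presentable category. The space of left $(\Cat_\infty,\xlax)$-module structures on $\mathcal M$ in $\PrL$ is discrete. It is the set of isomorphism classes of intervals in $(\Fun^{\mathrm L}(\mathcal M,\mathcal M),\circ)$ that admit connections.
\end{corollary}

\begin{proof}
Such module structures are the colimit-preserving monoidal functors from $\Cat_\infty$ to $\Fun^{\mathrm L}(\mathcal M,\mathcal M)$ \cite[\S4.7.1]{HA}. Apply Theorem~\ref{thm:universal} and Corollary~\ref{cor:poset}.
\end{proof}

\subsection{Univalence}

The formula $C\mapsto\Map(\square[\bullet],C)$ also defines nerves of flagged categories. We end by showing that Theorem~\ref{thm:A} does not extend to them.

\begin{proposition}\label{prop:flagged}
The nerve from flagged $\infty$-categories to $\PSh(\PP)$ is not full. For $2\le n<\infty$, neither is the nerve from flagged $n$-categories to $\PSh(\Delta^n)$.
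\end{proposition}

\begin{proof}
Strict $\infty$-categories form a full subcategory of flagged ones, so a strict example suffices. Let $C$ have one object and $\mathbb Z$ as its monoid of $1$-cells. Between any two $1$-cells let the $2$-cells be labelled by $\mathbb Z$, with labels adding under both compositions. For $k\ge3$, let there be exactly one $k$-cell between any two parallel $(k-1)$-cells.

A lax grid is freely generated by its faces. So a functor $\square[\vec a]\to C$ is an arbitrary labelling of the edges and squares of the grid by integers. Morphisms of $\PP$ act by summing labels over paths and rectangles.

Define an automorphism $T$ of the set of labellings as follows. It fixes the labels of edges. To the label of a square in directions $i<j$ it adds $\ell(e^+)-\ell(e^-)$. Here $e^-$ and $e^+$ are the two edges of the square in direction $i$, ordered by their $j$-th coordinate, and $\ell$ denotes the label.

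Summed over a rectangle, these corrections telescope to the difference between its two sides in direction $i$. For a degenerate rectangle this difference is zero. Morphisms of $\PP$ preserve the order of directions, so $T$ is an automorphism of the presheaf $NC$.

Consider the square $[1]\xlax[1]\xrightarrow{\max}[1]\to C$, where the second map picks the $1$-cell $1$. Its label is $0$, and its two edges in the first direction have labels $1$ and $0$. Hence $T$ changes its label. However, a functor inducing $T$ would fix all $1$-cells, and so would fix this square. Thus $T$ is not induced by a functor.

The same argument applies to $\rho_n^*T$, which is an automorphism of the nerve of the $n$-core of $C$, for every $n\ge2$.
\end{proof}

\end{document}
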